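\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\e}{\varepsilon}
\newcommand{\kb}{\bar{k}}
\newcommand{\kib}{\overline{k_{\infty}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
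\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Periods and differentially algebraic functions]{Algebraic independence of periods of $t$-motives and values of differentially algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonzero differentially algebraic power series over a finite field cannot vanish at algebraically independent periods of $t$-motives. It follows that Tate parameters of elliptic curves, and irrational $p$-adic powers of periods, are transcendental over the field generated by all periods of all $t$-motives over $\overline{\FF_q(\theta)}$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that two basic sources of transcendental numbers in characteristic $p$ are independent of each other. One source is the Frobenius difference equations attached to $t$-motives. The other is algebraic differential equations, which govern modular functions, theta functions and $p$-adic powers.

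Let $k=\FF_q(\theta)$ and $k_\infty=\FF_q((1/\theta))$. By the \emph{period field} $\cP$ we mean the algebraic closure in $\kib$ of the field generated by the periods of all rigid analytically trivial $t$-motives over $\kb$ (see Section~\ref{periods}). It contains the Carlitz period $\tilde\pi$ and the periods, quasi-periods and logarithms of algebraic points of Drinfeld modules \cite{CP12}. It also contains the Carlitz zeta and multizeta values \cite{CY07}, \cite{AT09} and the special gamma values \cite{ABP04}, \cite{CPTY10}.

A power series in several variables over a finite field will be called \emph{differentially algebraic} if its hyperderivatives of all orders generate a field of finite transcendence degree. The binomial series $(1+x)^\lambda$, $\lambda\in\ZZ_p$, is an example. So is the reduction modulo $p$ of any series in $\ZZ[[x]]$ that satisfies an algebraic differential equation, such as $\sum x^{n^2}$, or $xJ(x)$ where
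$$J(x)=x^{-1}+744+196884x+\cdots$$
is the modular invariant. We shall determine all algebraic relations over $\cP$ among the values of such series at algebraically independent elements of $\cP$.

Here is some background. In the classical case, the Mahler-Manin conjecture states that $w$ and $J(w)$ are never both algebraic. It was proved by Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP96}. Nesterenko \cite{Ne96} then showed that $e^{\pi}$ is algebraically independent of the two periods $\pi$ and $\Gamma(1/4)^4$. Nothing comparable is known over the field of all periods.

In characteristic $p$, the analogue of the Mahler-Manin conjecture is a theorem of Voloch \cite{V96}, with automata proofs by Thakur \cite{T96} and Allouche-Thakur \cite{AlT99}. Mend\`es France and van der Poorten \cite{MP86} proved that irrational $p$-adic powers of algebraic one-units are transcendental, and with Allouche \cite{AMP88} they obtained algebraic independence. Kramer-Miller \cite{KM24} has treated the Artin-Hasse exponential by differential methods. All of these results concern algebraic arguments and transcendence over $\kb$.

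The relations inside $\cP$ are governed by the theorem of Papanikolas \cite{P08}. The study of hyperderivatives of periods with respect to $\theta$ goes back to Denis and Brownawell (see \cite{BD00}). The relations among these hyperderivatives were found by Maurischat \cite{M22} for the Carlitz module and by Namoijam \cite{N21} for Drinfeld modules. Maurischat and Namoijam \cite{MN26} recently treated $t$-modules whose Galois representation has open image in the motivic Galois group, and they note that the general case remains open. In the cases they settle, the hyperderivatives are as independent as possible, and statements of our kind could be extracted by counting dimensions. For general $t$-motives such maximal independence is false, already for the $p$-th tensor power of the Carlitz motive.

Our main result (Theorem~\ref{main}) needs no hypothesis on the $t$-motives. It implies (Theorem~\ref{values}) that if $w_1,\dots,w_l\in\cP$ are algebraically independent over $\FF_q$ with $|w_i|_\infty<1$, and $f_1,\dots,f_b$ are differentially algebraic series in $x=(x_1,\dots,x_l)$, then
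$$\trdeg_{\cP}\cP\bigl(f_1(w),\dots,f_b(w)\bigr)=\trdeg_{\FF_q(x)}\FF_q(x)(f_1,\dots,f_b).$$
The theorems of \cite{V96} and \cite{AMP88} remain true when $\kb$ is replaced by $\cP$, both as the field of arguments and as the ground field (Corollary~\ref{tate} and Theorem~\ref{powers}). In particular, the Tate parameter of an elliptic curve over $\kb$ is not algebraic over the periods of any collection of $t$-motives.

The main tool is the theorem of \cite{P08}, applied to all the prolongations \cite{M18} of a $t$-motive at once. A differentially algebraic relation among periods imposes only boundedly many independent conditions on their hyperderivatives. It is therefore preserved by a subgroup of finite codimension in the limit of the Galois groups of the prolongations. We show that every such subgroup generates an open subgroup of the original Galois group $G$, taken over a suitable valued field (Theorem~\ref{open}). As in the work of Adamczewski, Dreyfus and Hardouin \cite{ADH21} on hypertranscendence in characteristic zero, the simple and the commutative quotients of $G$ need different arguments. For the former we use Newton polygons of entire functions. For tori and vector groups we construct explicit points from the singularity of the difference equation at $t=\theta$.

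\section{$t$-motives and hyperderivatives}

\subsection{Notations}

\subsubsection{Table of symbols}${}$\\
$k^s\subset\kb:=$ the separable and algebraic closures of $k$ in $\kib$.\\
$\CI:=$ the completion of $\kib$, with absolute value $|\cdot|_\infty$.\\
$\mathbb{T}:=$ the ring of series in $\CI[[t]]$ converging on $|t|_\infty\le 1$.\\
$\mathbb{E}:=$ the ring of everywhere convergent series with coefficients in a finite extension of $k_\infty$.\\
$\partial^jf:=$ the $j$-th hyperderivative of $f$, defined by $f(t+\e)=\sum_j(\partial^jf)\e^j$.\\
$\UU_m:=$ the algebraic group over $\FF_q$ of invertible power series in one variable, modulo the $m$-th power of that variable.

\subsubsection{Twisting}
For $f=\sum c_it^i$ and $n\in\ZZ$ we put $f^{(n)}=\sum c_i^{q^n}t^i$, and we twist matrices entrywise. Twisting commutes with the $\partial^j$. It carries Laurent series in $t-\xi$ to Laurent series in $t-\xi^{q^n}$.

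\subsubsection{The Taylor map}
The substitution $\theta\mapsto\theta+\e$ defines an $\FF_q$-algebra homomorphism $T:k_\infty\to k_\infty[[\e]]$. By Hensel's lemma and extraction of $p$-th roots, it extends uniquely to a homomorphism
$$T:\kib\longrightarrow\bigcup_m\kib[[\e^{1/p^m}]]$$
such that $Ty$ has constant term $y$. We use the following standard properties.
\begin{itemize}
\item On a finite extension of $k_\infty$ a single $m$ suffices, and each coefficient of $Ty$ is continuous in $y$.
\item If $y$ is algebraic over a subfield $L$, then the coefficients of $Ty$ are algebraic over those of the $Tx$, $x\in L$.
\item $T$ maps $k^s$ into $k^s[[\e]]$ and commutes with $\Gal(k^s/k)$.
\item $Ty=y$ if and only if $y\in\overline{\FF}_q$.
\end{itemize}
For a scheme or a morphism defined over $k^s$, a superscript $T$ denotes base change along $T:k^s\to k^s[[\e]]$.

\subsection{Periods and difference Galois groups}\label{periods}
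We call $(\Phi,\Psi)$ an \emph{admissible pair} if $\Phi\in\Mat_r(\kb[t])$ has determinant $c(t-\theta)^s$ with $c\ne0$, and $\Psi\in\GL_r(\mathbb{T})$ satisfies
$$\Psi^{(-1)}=\Phi\Psi.$$
Every rigid analytically trivial Anderson $t$-motive over $\kb$ gives such a pair \cite{P08}, and direct sums of admissible pairs are admissible. The entries of $\Psi$ lie in $\mathbb{E}$ by \cite[Prop.~3.1.3]{ABP04}. The precise definition of $\cP$ is the algebraic closure of the field generated over $\kb$ by the entries of $\Psi(\theta)$, for all admissible pairs.

Fix an admissible pair. Put $\Sigma=\kb(t)[\Psi,1/\det\Psi]$ and $Z=\operatorname{Spec}\Sigma\subset\GL_r/\kb(t)$. Twisting the equations of $Z$ by $-1$ gives the equations of $\Phi Z$.

\begin{theorem}[Papanikolas {\cite[Secs.~4.2, 4.3, 5.2]{P08}}; see also {\cite[Thm.~1.2]{C09}}]\label{pap}
There is a smooth, geometrically connected closed subgroup $G\subset\GL_r/\FF_q(t)$ such that $Z$ is a $G$-torsor over $\kb(t)$ under right multiplication. Moreover, $\dim G=\trdeg_{\kb}\kb(\Psi(\theta))$.
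\end{theorem}

\begin{theorem}[Anderson-Brownawell-Papanikolas {\cite[Thm.~3.1.1]{ABP04}}]\label{abp}
Let $\Phi$ be as above, and let $\psi\in\mathbb{E}^r$ satisfy $\psi^{(-1)}=\Phi\psi$. Then every $\kb$-linear relation among the entries of $\psi(\theta)$ is the value at $t=\theta$ of a $\kb[t]$-linear relation among the entries of $\psi$.
\end{theorem}

We identify $\FF_q(t)$ with $k$ by $t\mapsto\theta$, and in this way we also regard $G$ as a group over $k$.

Two facts about $\Sigma$ will be needed. First, the difference equation shows that $\det\Psi$ is a constant multiple of $\prod_{j\ge1}(1-t/\theta^{q^j})^s$. So each element of $\Sigma$ is meromorphic on $\CI$ with poles of bounded order. These poles lie in $\kb$, and all but finitely many of them are among the $\theta^{q^j}$, $j\geq1$. Second, by $\Psi=\Phi^{(1)}\Psi^{(1)}$, each Taylor coefficient of $\Psi$ at $0$ satisfies an \'etale system of equations over $\kb$ and the preceding coefficients. Hence $\Sigma\subset\kb((t))$, and
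\begin{equation}\label{rational}
\Sigma\cap\CI(t)=\kb(t).
\end{equation}

\subsection{Prolongations}
For $N\ge1$, regard $\Phi(t+\e)$ and $\Psi(t+\e)$ modulo $\e^N$ as matrices of size $rN$. They form an admissible pair, the prolongation of Maurischat \cite{M18}. Let $Z_N$ and $G_N$ be its torsor and its group. The coordinate ring of $Z_N$ is generated over $\Sigma$ by the entries of $\partial^j\Psi$, $j<N$. Hence truncation $Z_{N+1}\to Z_N$ is dominant, and $G_{N+1}\to G_N$ is surjective. We put $G_\infty=\varprojlim G_N$.

For an affine group $Q$ over $k$ or $k^s$, define $J_NQ$ by $J_NQ(R)=Q^T(R[\e]/\e^N)$. The points of $Z_N$ satisfy the equations of $Z$ with $t+\e$ in place of $t$. Dividing one such point by another shows that $G_N\subset J_NG$ (cf.\ \cite{MN26}). Thus $G_\infty(\CI)\subset G^T(\CI[[\e]])$, and a homomorphism $\pi:G\to Q$ over $k^s$ induces homomorphisms $\pi_N:G_N\to J_NQ$. For $w\in k^s[G]$ we define $D_jw\in k^s[G_{j+1}]$ by
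$$w^T(g)=\sum_{j\geq 0}(D_jw)(g)\,\e^j,\qquad g\in G_\infty.$$

\begin{lemma}\label{locus}
The Zariski closure over $\kb$ of the point $\Psi(\theta+\e)\bmod\e^N$ of $\GL_{rN}$ has $\Psi(\theta+\e)\,G_N(\CI)$ as its set of $\CI$-points.
\end{lemma}

\begin{proof}
Prolongations are admissible, so we may take $N=1$. Let $P\in\kb[X]$ vanish at $\Psi(\theta)$. Applying Theorem~\ref{abp} to a direct sum of tensor powers, we find $\tilde P\in\kb[t,X]$ with $\tilde P(\theta,X)=P$ and $\tilde P(t,\Psi)=0$. By smoothness, any $g\in G(\CI)$ lifts to a point $\tilde g$ of the $\FF_q(t)$-group $G$ with values in $\CI[[t-\theta]]$. Then $\Psi\tilde g$ is a point of $Z$, so $P(\Psi(\theta)g)=0$. Thus the closure contains $\Psi(\theta)G(\CI)$. It is geometrically irreducible of dimension $\dim G$ by Theorem~\ref{pap}, so equality holds.
\end{proof}

The next lemma compares hyperderivatives in $\theta$ with hyperderivatives in $t$. Formulas of this type are due to Maurischat \cite{M22} and Namoijam-Papanikolas \cite{NP21}.

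\begin{lemma}\label{transport}
We have $T(\Psi(\theta))=A\,\Psi(\theta+\e)$, where $A\in\GL_r(\kb[[\e^{1/p^m}]])$ for some $m$ and $A$ has constant term $1$. In particular, $Tw$ has coefficients in $\cP$ for every $w\in\cP$.
\end{lemma}

\begin{proof}
Choose $m$ suitable for a finite extension of $k_\infty$ containing the coefficients of $\Phi$ and $\Psi$. We have $\Psi=P_n\Psi^{(n)}$, where $P_n=\Phi^{(1)}\cdots\Phi^{(n)}$ is invertible at $t=\theta$. Since $T(c^{q^n})\equiv c^{q^n}$ modulo $\e^{q^n/p^m}$, continuity gives $T(\Psi^{(n)}(\theta))\equiv\Psi^{(n)}(\theta+\e)$ to the same precision. Therefore
$$T(\Psi(\theta))\,\Psi(\theta+\e)^{-1}\equiv T(P_n(\theta))\,P_n(\theta+\e)^{-1}\pmod{\e^{q^n/p^m}}.$$
The right side has coefficients in $\kb$, and $n$ is arbitrary. The last assertion follows because the coefficients of $\Psi(\theta+\e)$ come from the prolongations, and so lie in $\cP$.
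\end{proof}

\section{Galois groups of prolongations}

\subsection{Irreducible representations}
We begin with an analytic lemma. Its last step uses the sections of a power series, as in the proof of Christol's theorem.

\begin{lemma}\label{finite rank}
Let $V\subset\Sigma$ be a finite-dimensional $\kb(t)$-subspace that is stable under twisting and under all $\partial^j$. Then $V\subset\kb(t)$.
\end{lemma}

\begin{proof}
Let $\mathbf f$ be a column vector whose entries form a basis of $V$, and let $B$ bound the orders of its poles. Write $\partial^j\mathbf f=A_j\mathbf f$ for $j\le B$, with rational matrices $A_j$. Suppose that $\mathbf f$ has a pole of order $e\geq1$ at $\xi$, and let $j$ be the largest power of $p$ dividing $e$. Then $\binom{-e}{j}\ne0$ in $\FF_p$, so $\partial^j\mathbf f$ has a pole of order $e+j$. Hence $\xi$ is a pole of $A_j$. So $\mathbf f$ has only finitely many poles, and every element of $V$ becomes entire after multiplication by a nonzero element of $\kb[t]$. By \eqref{rational}, it suffices to show that an entire $f=\sum c_nt^n$ in $V$ is a polynomial.

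Suppose that it is not. The logarithm of the norm of $f$ on the circle $\log|t|_\infty=\rho$ is
$$\mu(\rho)=\max_n\,(\log|c_n|_\infty+n\rho).$$
This function is convex and piecewise linear, with integer slopes tending to infinity. Put $\nu(\rho)=\mu(\rho)/\rho$. Then $\nu'=\beta/\rho^2$, where $\beta=\rho\mu'-\mu$ is a step function. When the slope of $\mu$ jumps by $h$ at $\rho_0$, the function $\beta$ jumps by $h\rho_0$. In particular, $\beta$ is positive and $\nu$ is increasing for large $\rho$.

There is a relation $\sum_{i=0}^da_if^{(i)}=0$ with $a_i\in\kb[t]$ and $a_0\ne0$. The logarithmic norm of $f^{(i)}$ is $q^i\mu(\rho/q^i)=\rho\,\nu(\rho/q^i)$. So for some constant $c\ge1$ we have $\nu(\rho)\le\nu(\rho/q)+c$ for all large $\rho$. A jump by $h$ at a large $\rho_0$ then gives
$$c\ge\nu(q\rho_0)-\nu(\rho_0)\ge\int_{\rho_0}^{q\rho_0}\frac{h\rho_0}{\rho^2}\,d\rho\ge\frac h2.$$
Thus consecutive slopes eventually differ by at most $2c$.

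Fix $e\geq1$. For $a\in\ZZ/p^e\ZZ$ put $f_a=\sum_{n\equiv a}c_nt^n$. The operator $t^j\partial^j$ multiplies $t^n$ by $\binom nj$, and the functions $n\mapsto\binom nj$, $j<p^e$, span all functions $\ZZ/p^e\ZZ\to\FF_p$. Hence $f_a\in V$. At least $p^e/2c$ classes $a$ contain infinitely many slopes of $\mu$, and we claim that the corresponding $f_a$ are linearly independent.

Indeed, given polynomials $b_a$, not all zero, choose $a$ such that $b_a$ has maximal norm on all large circles. Take a large $\rho$ in the interior of a segment of $\mu$ whose slope lies in the class $a$. On that circle $f_a$ has strictly larger norm than every other $f_{a'}$, so $\sum b_{a'}f_{a'}\neq0$. We conclude that $\dim V\ge p^e/2c$ for every $e$, which is absurd.
\end{proof}

\begin{proposition}\label{trace}
Let $\pi:G\to\GL_n$ be an absolutely irreducible representation over $k^s$. If $\tr\pi^T(g)\in\CI$ for all $g\in G_\infty(\CI)$, then $\pi$ is trivial.
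\end{proposition}

\begin{proof}
Write $\bar g\in G(\CI)$ for the constant term of $g$. By Burnside's theorem, there are $h_1,\dots,h_{n^2}\in G_\infty(\CI)$ such that the $\pi^T(h_i)$ form a basis of $\Mat_n(\CI[[\e]])$. Let $(b_i)$ be the dual basis for the trace form. By hypothesis,
$$\pi^T(g)=\sum_i\tr\pi^T(gh_i)\,b_i=\sum_i\tr\pi(\bar g\bar h_i)\,b_i.$$
So the $k^s$-span of the matrix coefficients of $\pi$ is stable under every $D_j$. The sum of the Galois conjugates of this span descends to a finite-dimensional subspace $W\subset k[G]$. It is stable under the $D_j$, and the comultiplication maps it into $W\otimes W$.

View $W$ as an $\FF_q(t)$-space, and let
$$V_N=\{\varphi\in\kb(t)[Z_N]:\ \varphi(Xg)\in\kb(t)[Z_N]\otimes W\}.$$
After a field extension that trivializes the torsor $Z_N$, this space becomes the scalar extension of $W$. Hence $\dim V_N=\dim W$, and so $V_N=V_1\subset\Sigma$ for all $N$.

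Let $\varphi\in V_1$, and write $\varphi(Xg)=\sum\varphi_i(X)w_i(g)$ with $w_i\in W$. Twisting the coefficients of this identity fixes the $w_i$, so $V_1$ is stable under twisting. Now replace $t$ by $t+\e$ in the coefficients, take $X\in Z_N$ and $g\in G_N$, and extract the coefficient of $\e^j$ for $j<N$. Since $W$ is stable under the $D_j$, this shows that $\partial^j(\varphi(\Psi))\in V_N=V_1$. By Lemma~\ref{finite rank}, $V_1=\kb(t)$. Thus $W$ consists of the constants.
\end{proof}

\subsection{Tori and vector groups}
For $\xi\in\kb$, let $\fo_\xi\subset\kb[[t-\xi]]$ be the ring of series whose coefficients lie in a finite extension of $k$. An \emph{integral point at} $\xi$ is a point of $Z(\kb((t-\xi)))$ that lies in $\GL_r(\fo_\xi)$. Being smooth, $Z$ has a point over a finite separable extension of $\kb(t)$. By Hensel's lemma it therefore has integral points at all but finitely many $\xi$.

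If $\xi\ne\theta$, the map $B\mapsto\Phi^{-1}B^{(-1)}$ is a bijection from the integral points at $\xi^q$ to those at $\xi$. Starting from $j\gg0$ and from $j\ll0$, we obtain integral points at $\theta^{q^j}$ for every $j\in\ZZ$.

Put $z=t-\theta$ and $\fo=\fo_\theta$. We make $\fo$ a $k^s$-algebra through $T_z$, the Taylor map with $z$ in place of $\e$. On $k=\FF_q(t)$ this is the natural inclusion. Choose integral points $B_0$ at $\theta$ and $B_1$ at $\theta^q$, and set
$$\gamma=\bigl(B_1^{(-1)}\bigr)^{-1}\Phi B_0\in G(\fo[1/z]).$$
This element records the position of the Hodge-Pink lattice (see \cite{HJ20}). Let $\gamma_N$ be the corresponding element for the $N$-th prolongation. Two invertible matrices over $\fo[\e]/\e^N$ that satisfy the prolonged equations of $Z$, or those of $\Phi Z$, differ by an element of $J_NG(\fo)$. Hence
\begin{equation}\label{loops}
\gamma(z+\e)\in J_NG(\fo)\,\gamma_N\,J_NG(\fo).
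\end{equation}

We call a homomorphism $\alpha$ from $G$ to $\GG_a$ (resp.\ $\GG_m$) over $k^s$ \emph{integral} if $\alpha(\gamma)$ lies in $\fo$ (resp.\ $\fo^\times$). The next proof examines the points $\theta^{q^j}$ for large $j$, as is done for tori in \cite[Lem.~3.2.1]{CPTY10}.

\begin{lemma}\label{integral}
Let $\alpha$ be a homomorphism from $G$ to $\GG_a$ or $\GG_m$ over $k^s$. If its conjugates $\alpha^\tau$, $\tau\in\Gal(k^s/k)$, are all integral, then $\alpha$ is trivial.
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ is additive. Let it be defined over a finite Galois extension $L/k$. It is enough to treat the homomorphisms $\sum_{\tau\in\Gal(L/k)}\tau(c)\alpha^\tau$ for $c\in L$, so we may assume that $L=k$. Every $\GG_a$-torsor over a field is trivial. So there is a function $\varphi\in\kb(t)[Z]$ with $\varphi(Xg)=\varphi(X)+\alpha(g)$, and it is unique up to adding an element of $\kb(t)$. Put $f=\varphi(\Psi)$. By the uniqueness, $f^{(-1)}-f\in\kb(t)$.

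We claim that for $j\ge1$ the expansion of $\Psi$ at $\theta^{q^j}$ has the form $B_jg_j$, where $B_j$ is an integral point and $g_j$ is a point of $G$ such that $\alpha(g_j)$ has no pole. At $\theta$ we have $\Psi^{(-1)}=B_1^{(-1)}\gamma\,(B_0^{-1}\Psi)$ with $B_0^{-1}\Psi\in G(\CI[[z]])$. Twisting gives the case $j=1$. Since $\Psi=\Phi^{(1)}\Psi^{(1)}$, we may then take $B_{j+1}=\Phi^{(1)}B_j^{(1)}$ and $g_{j+1}=g_j^{(1)}$.

The coefficients of $\varphi$ have finitely many poles, so $f=\varphi(B_j)+\alpha(g_j)$ is regular at $\theta^{q^j}$ for large $j$. Thus $f$ is the sum of a rational function and an entire function $f_0$, and $f_0^{(-1)}-f_0$ is a polynomial. The Taylor coefficients of $f_0$ tend to $0$ and eventually lie in $\FF_q$, so $f_0$ is a polynomial. By \eqref{rational}, $f\in\kb(t)$. Hence $\varphi$ is constant and $\alpha=0$.

Now let $\alpha$ be multiplicative. Suppose that $D_j\alpha\ne0$ for some $j\ge1$, and take $j$ minimal. Then $(D_j\alpha)/\alpha$ is a nonzero homomorphism $G_{j+1}\to\GG_a$. By \eqref{loops}, each $\alpha^\tau_{j+1}(\gamma_{j+1})$ is a unit of $\fo[\e]/\e^{j+1}$, so all conjugates of $(D_j\alpha)/\alpha$ are integral. This contradicts the additive case for the prolongation. Hence $\alpha^T(g)\in\CI$ for all $g\in G_\infty(\CI)$, and Proposition~\ref{trace} applies.
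\end{proof}

We now construct points of $G_N$. The homomorphisms below are those of Rosenlicht's theory of generalized Jacobians, written out for the projective line.

\begin{proposition}\label{points}
Let $\pi:G\to Q=\GG_m^d\times\GG_a^e$ be a surjective homomorphism over $k^s$ such that every $\pi^\tau(\gamma)$ has coefficients in $k^s$. Then there are $m\geq 1$ and homomorphisms $\varrho_1,\dots,\varrho_b:\UU_m\to Q$ over $k^s$ with the following properties.
\begin{enumerate}
\item[(a)] The images of the $\varrho_i$ generate $Q$.
\item[(b)] Let $\delta$ be the variable of $\UU_m$. For all $i$ and $N$, the homomorphism
$$\Lambda_i:\UU_{N+m}\to J_NQ,\qquad u(\e)\mapsto\varrho_i^T\bigl(u(\e+\delta)\bigr),$$
takes values in $\pi_N(G_N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Remove the polar terms of the additive coordinates of $\pi(\gamma)$ one at a time. This gives integers $n_i$ and finitely many $a_{ij}\in k^s$ such that $\pi(\gamma)$ agrees modulo $Q(\fo)$ with
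$$\ell(z)=\Bigl(z^{n_1},\dots,z^{n_d},\ \sum_{j\ge1}a_{1j}z^{-j},\dots,\sum_{j\ge1}a_{ej}z^{-j}\Bigr),$$
where the $a_{ij}$ are mapped into $\fo$ by $T_z$. Take $m$ larger than every $j$ that occurs. For $v\in\UU_m$ and $1\leq j<m$, let $s_j(v)$ be $(-1)^{j-1}$ times the coefficient of $\delta^{j-1}$ in $v'/v$. This is an additive character with $s_j(z+\delta)=z^{-j}$. Replacing $z^{n_i}$ by $v(0)^{n_i}$ and $z^{-j}$ by $s_j(v)$, we obtain a homomorphism $\varrho:\UU_m\to Q$ with $\varrho(z+\delta)=\ell(z)$.

We check (b) for $\varrho$. The affine group $\overline Q=J_NQ/\pi_N(G_N)$ is unipotent, because $\pi$ is surjective. Let $\lambda:\GG_m\to\overline Q$ be the $k^s$-morphism sending $z$ to the class of $\ell^T(z+\e)$. By \eqref{loops}, the point $\ell^T(z+\e)$ of $J_NQ(\fo[1/z])$ agrees with $\pi_N(\gamma_N)$ modulo $J_NQ(\fo)$. So if a regular function on $\overline Q$ pulls back under $\lambda$ to $\sum c_iz^i$, then $\sum T_z(c_i)z^i\in\fo$, and hence $c_i=0$ for $i<0$. That is, $\lambda$ is regular at $z=0$.

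On the other hand, $\ell^T(z+\e)$ is the product of the cocharacter $(z^{n_1},\dots,z^{n_d},0,\dots,0)$ of $J_NQ$ and a morphism that is regular and equal to the identity at $z=\infty$. The cocharacter becomes trivial in the unipotent group $\overline Q$. So $\lambda$ extends to the projective line and is identically trivial. The elements $z+\e$, $z\in\CI^\times$, generate $\UU_{N+m}(\CI)$, and (b) follows.

Apply the same construction to each $\pi^\tau$, and conjugate the result by $\tau^{-1}$. Since $G_N$ is defined over $k$, these homomorphisms also satisfy (b) for $\pi$. Their images generate a connected subgroup $Q_0$ of $Q$. Finitely many of them suffice, and we may use a common $m$. If $Q_0\ne Q$, there is a nontrivial homomorphism $\alpha$ from $Q$ to $\GG_a$ or $\GG_m$ that kills $Q_0$. After raising it to a power of $p$, we may assume that it is defined over $k^s$. By construction, all conjugates of $\alpha\circ\pi$ are integral. This contradicts Lemma~\ref{integral} and proves (a).
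\end{proof}

\subsection{An openness theorem}
Let $\KK$ be the completion of an algebraic closure of $\CI((\e))$ for the $\e$-adic valuation, which is trivial on $\CI$. Let $\cO$ be its valuation ring. From now on, ``open'' refers to the topology defined by this valuation. We recall two standard facts.
\begin{enumerate}
\item[(F1)] A nonempty open subset of a smooth irreducible $\KK$-variety is Zariski dense, and its image under a dominant morphism has nonempty interior. The second assertion follows from the first by quantifier elimination for algebraically closed valued fields.
\item[(F2)] A surjective homomorphism of smooth affine $\CI$-groups is surjective on $\cO$-points, because it is faithfully flat and $\cO$ is henselian with algebraically closed fraction field. The same holds for the inverse limit of a sequence of such homomorphisms. Indeed, by the descending chain condition on closed subgroups, the $\cO$-points of the kernels satisfy the Mittag-Leffler condition.
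\end{enumerate}

For $N\ge n\ge1$, let $H_{n,N}$ be the reduced identity component over $\CI$ of the kernel of $G_N\to G_n$. It is normal in $G_N$, of codimension $\dim G_n$, and $H_{n,N+1}\to H_{n,N}$ is surjective. Put $H_n=\varprojlim_NH_{n,N}$ and $\cG=G^T$.

A point of $H_n(\cO)$ is a formal power series in $\e$ with coefficients in $\Mat_r(\cO)$. Substituting the element $\e\in\cO$ for the formal variable gives a homomorphism $H_n(\cO)\to\cG(\cO)$. Let $\cN_n$ be the normal subgroup of $\cG(\cO)$ generated by its image. The groups $\cN_n$ decrease with $n$, and the elements of $\cN_n$ are congruent to $1$ modulo $\e^n$.

\begin{lemma}\label{abelian}
If $\pi:G\to Q$ is as in Proposition~\ref{points}, then $\pi^T(\cN_n)$ is open in $Q(\KK)$ for every $n$.
\end{lemma}

\begin{proof}
Fix $i$, and let $P_N\subset\UU_{N+m}$ be the inverse image of $\pi_N(H_{n,N})$ under $\Lambda_i$. Its codimension is at most $\dim G_n$. Since $P_{N+1}$ lies in the inverse image of $P_N$, this codimension is nondecreasing. So it is constant for $N\ge N_1$, say. For such $N$, the group $P_N$ has finite index in the inverse image of $P_{N_1}$. It therefore contains the connected group of all $u\equiv1\pmod{\e^M}$, where $M=N_1+m$.

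Now take $u=1+\sum_{j<m}c_j\e^{M+j}$ with $c_j\in\cO$, where $\e$ is the formal variable. By (F2), $\Lambda_i(u)$ is the image of a point of $H_n(\cO)$. After the substitution, we see that $\pi^T(\cN_n)$ contains
$$\varrho_i^T\Bigl(1+\sum_{j=0}^{m-1}c_j(\e+\delta)^{M+j}\Bigr).$$
The $(\e+\delta)^{M+j}$ form a $\KK$-basis of $\KK[\delta]/\delta^m$, so the argument runs through an open subset of $\UU_m(\KK)$. Proposition~\ref{points}(a) and (F1) complete the proof.
\end{proof}

\begin{theorem}\label{open}
For every $n$, the group $\cN_n$ is open in $\cG(\KK)$.
\end{theorem}

\begin{proof}
In this proof $\cG$ is regarded as a group over $\KK$. We use the following observation.

$(*)$ Let $L$ be a closed normal subgroup of a linear algebraic $\KK$-group $X$, and let $X_1\supset X_2\supset\cdots$ be subgroups of $X(\KK)$ shrinking to $1$. If every $X_n\cap L$ is open in $L$, and every $X_n$ has open image in $X/L$, then every $X_n$ is open.

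To see this, choose an open subgroup $V$ with $V\cap L\subset X_n$, and $n'\ge n$ with $X_{n'}\subset V$. Then the open set $V\cap LX_{n'}$ equals $(V\cap L)X_{n'}$, which lies in $X_n$.

Let $\cC_n$ be the subgroup generated by the commutators $[g,x]$ with $g\in\cG(\KK)$ and $x\in\cN_n$. It is normal. By \cite[Prop.~I.2.2]{B91} it is Zariski closed and connected, and it is the image of a morphism $(g_i)\mapsto\prod[g_i,x_i]^{\pm1}$ with fixed $x_i\in\cN_n$. Taking $g_i\in\cG(\cO)$ and using (F1), we see that $\cN_n\cap\cC_n$ is open in $\cC_n$. The $\cC_n$ decrease, so they equal a fixed group $\cC$ for large $n$. Thus $\cN_n\cap\cC$ is open in $\cC$ for all $n$, and $\cN_n$ has central image in $\cG/\cC$ for large $n$.

We claim that $\cG/\cC$ is solvable. Otherwise some $\cN_n$ has trivial image in a simple adjoint quotient of $\cG$. Such a quotient comes from a quotient of $G_{\kb}$ by base change along $T:\kb\to\KK$. Compose it with a nontrivial irreducible representation and a high power of Frobenius. We obtain a nontrivial absolutely irreducible representation $\pi$ of $G$ over $k^s$ with $\pi^T(H_n(\CI))=1$.

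Let $g\in G_\infty(\CI)$, and let $g=su$ be its Jordan decomposition, formed in each $G_N$. A unipotent element of the connected group $G_N/H_{n,N}$ lies in a connected unipotent subgroup of dimension at most $d=\dim G_n$. Hence $u^{p^d}\in H_n(\CI)$. So $\pi^T(u)$ is a unipotent matrix commuting with $\pi^T(s)$, and $\tr\pi^T(g)=\tr\pi^T(s)$. For each $N$, the element $\pi_N(s)$ is semisimple in the $\CI$-group of invertible matrices over $\CI[\e]/\e^N$. It is therefore conjugate to a constant diagonal matrix. Thus $\tr\pi^T(g)\in\CI$, contrary to Proposition~\ref{trace}. This proves the claim.

Write the abelianization of $G_{\kb}$ as $S\times U$, with $S$ a torus and $U$ unipotent. Then $U/U^p$ is a vector group. Let $\pi$ be the projection of $G_{\kb}$ onto $S\times U/U^p\cong\GG_m^d\times\GG_a^e$, followed by a power of Frobenius so high that the hypotheses of Proposition~\ref{points} hold. We keep the letters $S$ and $U$ after base change to $\KK$. Frobenius is a homeomorphism on $\KK$-points, so by Lemma~\ref{abelian} every $\cN_n$ has open image in $S\times U/U^p$.

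It follows that a homomorphism from $\cG$ to $\GG_a$ or $\GG_m$ that kills some $\cN_n$ is trivial. The quotient of $\cG/\cC$ by its center is thus a connected solvable group with no nontrivial homomorphism to $\GG_a$ or $\GG_m$. So it is trivial, and $\cG/\cC=S\times U$.

We show by induction on $i$ that every $\cN_n$ has open image in $S\times U/U^{p^i}$. The case $i=1$ is done. The $p^i$-th power map of $S\times U/U^{p^{i+1}}$ factors through $S\times U/U^p$, and its image is $L=S\times U^{p^i}/U^{p^{i+1}}$. By (F1), the image of $\cN_n$ meets $L$ in an open subgroup. Its image in the quotient $U/U^{p^i}$ is open by induction, so $(*)$ gives the case $i+1$. For large $i$ we conclude that every $\cN_n$ has open image in $\cG/\cC$. Applying $(*)$ with $L=\cC$ proves the theorem.
\end{proof}

\section{Algebraic independence over the period field}

\subsection{The main theorem}

\begin{theorem}\label{main}
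Let $w_1,\dots,w_l\in\cP$ be algebraically independent over $\FF_q$, and let $K\subset\CI$ be a field of finite transcendence degree over $\FF_q$. If $F\in K[[X_1,\dots,X_l]]$ satisfies
$$F(Tw_1-w_1,\dots,Tw_l-w_l)=0,$$
then $F=0$.
\end{theorem}

\begin{proof}
Choose an admissible pair such that the $w_i$ are algebraic over $\kb(\Psi(\theta))$. Let $u_1,\dots,u_d$ be entries of $\Psi(\theta)$ that form a transcendence basis of this field over $\kb$, and put $u_0=\theta$. We may assume that $K$ is algebraically closed and contains $\kb(\Psi(\theta))$.

We first treat the case where $(w_i)$ is the family $(u_0,\dots,u_d)$. Note that $Tu_0-u_0=\e$. For $x\in\cG$ and $1\le i\le d$, let $y_i(x)$ be the entry of $T(\Psi(\theta))\,x$ in the position of $u_i$. For $x\equiv1\pmod\e$ put
$$\Theta(x)=F\bigl(\e,\,y_1(x)-u_1,\dots,y_d(x)-u_d\bigr).$$
The hypothesis is that $\Theta(1)=0$.

\emph{Step 1: $\Theta$ vanishes on $H_n(\CI)$ for some $n$.} Let $Y_N$ be the Zariski closure over $K$ of $\Psi(\theta+\e)\bmod\e^N$. By Lemma~\ref{locus}, it is a geometrically irreducible subvariety of $\Psi(\theta+\e)G_N$, of codimension at most $\trdeg_{\kb}K$. Since $Y_{N+1}$ lies in the inverse image of $Y_N$, the codimension is nondecreasing. So it is constant for $N\ge n$, say. Then $Y_N$ is an irreducible component of the inverse image of $Y_n$, and hence it is stable under the connected group $H_{n,N}$. Therefore, for $h\in H_n(\CI)$, the coefficients of $\Psi(\theta+\e)h$ satisfy every polynomial relation over $K$ that those of $\Psi(\theta+\e)$ satisfy.

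By Lemma~\ref{transport}, $y_i(h)$ is an entry of $A\,\Psi(\theta+\e)h$, and $A$ has coefficients in $K$. So each coefficient of the series $\Theta(h)$ is a fixed polynomial over $K$ in finitely many coefficients of $\Psi(\theta+\e)h$. It vanishes for $h=1$, and hence for all $h\in H_n(\CI)$.

\emph{Step 2: $\Theta$ vanishes on $\cN_n$.} Fix $b\ge1$, and take $m$ as in Lemma~\ref{transport}. Let $R$ be the $\e$-adic completion of the coordinate ring of $\cG^b\times H_n^b$ over $\CI[[\e^{1/p^m}]]$. Its reduction modulo $\e^{1/p^m}$ is the coordinate ring of $G^b\times H_n^b$ over $\CI$. The universal points $g_i$ and $h_i$ define an element $\prod_ig_ih_ig_i^{-1}\equiv1\pmod{\e}$ of $\cG(R)$. Let $\vartheta\in R$ be the value of $\Theta$ on it.

Suppose that $\vartheta\ne0$, and write $\vartheta=\e^a\vartheta'$, where $\vartheta'$ has nonzero reduction. The groups $G$ and $H_{n,N}$ are reduced and the transition maps are surjective. So this reduction is nonzero at some point $(\bar g_i,h_i)$ of $G(\CI)^b\times H_n(\CI)^b$. Lift each $\bar g_i$ to $g_i\in G_\infty(\CI)$. Then $\Theta(\prod g_ih_ig_i^{-1})\ne0$. But $H_n$ is normal in $G_\infty$, so this contradicts Step~1. Hence $\vartheta=0$. As $\cO$ is $\e$-adically complete, we may specialize this identity at any $g_i\in\cG(\cO)$ and $h_i\in H_n(\cO)$. Since $b$ is arbitrary, Step~2 follows.

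\emph{Step 3: $F=0$.} By Lemma~\ref{locus}, the reductions of $y_1,\dots,y_d$ are algebraically independent functions on $G$ over $\CI$. A polynomial relation over $\KK$ among the $y_i$ could be scaled to have a nonzero reduction, so there is none. Thus $y:\cG_{\KK}\to\mathbb{A}^d$ is dominant. By Theorem~\ref{open} and (F1), $y(\cN_n)$ has nonempty interior. So the series $F(\e,\cdot)$, whose coefficients lie in $\CI[[\e]]$, vanishes on a nonempty open subset of the open unit polydisc in $\KK^d$. Hence $F=0$.

We turn to general $w_i$. Raising the $w_i$ and the coefficients of $F$ to a power of $p$, we may assume that the $w_i$ are separable over $\FF_q(u_0,\dots,u_d)$. Choose an affine $\FF_q$-variety $\mathcal X$ with function field $\FF_q(u,w)$, such that $u:\mathcal X\to\mathbb{A}^{d+1}$ is \'etale and $w:\mathcal X\to\mathbb{A}^l$ is flat. The inclusion $\FF_q(u,w)\subset K$ is a point $\xi\in\mathcal X(K)$. The completed local ring of $\mathcal X_K$ at $\xi$ is $K[[U_0,\dots,U_d]]$, where $U_i=u_i-u_i(\xi)$. The morphism $w$ induces a local homomorphism
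$$K[[X_1,\dots,X_l]]\longrightarrow K[[U_0,\dots,U_d]],$$
which is flat and therefore injective. The restriction of $T$ to $\FF_q(u,w)$ is a point of $\mathcal X$ lifting $\xi$. It induces a homomorphism on $K[[U_0,\dots,U_d]]$ that sends $U_i$ to $Tu_i-u_i$ and $X_i$ to $Tw_i-w_i$. This homomorphism is injective by the case already treated, so $F=0$.
\end{proof}

\subsection{Application to differentially algebraic functions}

\begin{theorem}\label{values}
Let $w_1,\dots,w_l\in\cP$ be algebraically independent over $\FF_q$, with $|w_i|_\infty<1$. Let $f,f_1,\dots,f_b$ be differentially algebraic power series in $x=(x_1,\dots,x_l)$ over a finite extension of $\FF_q$.
\begin{enumerate}
\item[(a)] If $f\ne0$, then $f(w)\ne0$.
\item[(b)] $\trdeg_{\cP}\cP(f_1(w),\dots,f_b(w))=\trdeg_{\FF_q(x)}\FF_q(x)(f_1,\dots,f_b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the continuity of $T$,
$$T(f(w))=\sum_\alpha(\partial^\alpha f)(w)\,(Tw-w)^\alpha.$$
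The numbers $(\partial^\alpha f)(w)$ generate a field of finite transcendence degree, because the series $\partial^\alpha f$ do. If $f(w)=0$, they all vanish by Theorem~\ref{main}. Then $f$ vanishes on the open unit polydisc of $\CI^l$, so $f=0$. This proves (a).

Since the $w_i$ are algebraically independent, a nontrivial relation over $\FF_q[x]$ among some of the $f_j$ specializes to a nontrivial relation among their values. Conversely, suppose that some of the values are algebraically dependent over $\cP$. Extend $(w_i)$ to a transcendence basis of $\cP$ over $\FF_q$ consisting of elements of absolute value less than $1$. Then these values satisfy a nontrivial relation $P(w_1,\dots,w_{l'},f_j(w))=0$ over $\FF_q$, for some $l'\ge l$. The series $P(x_1,\dots,x_{l'},f_j)$ is differentially algebraic, so it is zero by (a). Hence the same $f_j$ are algebraically dependent over $\FF_q(x)$.
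\end{proof}

Let $\cD$ be the set of $y\in\kib$ for which the coefficients of $Ty$ generate a field of finite transcendence degree. It is an algebraically closed field containing $\kb$.

\begin{corollary}\label{disjoint}
The fields $\cP$ and $\cD$ are linearly disjoint over $\kb$.
\end{corollary}

\begin{proof}
As $\kb$ is algebraically closed, it suffices to show that elements $w_1,\dots,w_l\in\cP$ which are algebraically independent over $\kb$ remain so over $\cD$. Suppose that $\sum c_\alpha w^\alpha=0$ with $c_\alpha\in\cD$. After raising this relation to a power of $p$, we have $Tc_\alpha\in K[[\e]]$ for a field $K\supset\FF_q(w)$ of finite transcendence degree. Apply Theorem~\ref{main} to $\theta,w_1,\dots,w_l$ and to $F=\sum(Tc_\alpha)|_{\e=X_0}\,(w+X)^\alpha$. It shows that all $c_\alpha$ vanish.
\end{proof}

Suppose that a series in $\ZZ[[x]]$ satisfies an algebraic differential equation. Its hyperderivatives have integer coefficients and generate a field of some finite transcendence degree $d$ over $\QQ$. Any $d+1$ of them satisfy a polynomial relation with coprime integer coefficients, and this relation stays nontrivial modulo $p$. So the reduction of the series is differentially algebraic. By Jacobi's differential equation, this applies to $xJ(x)$ and to the compositional inverse $\omega(x)$ of $1/J(x)$.

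Voloch's theorem \cite{V96} implies that $J$ modulo $p$ is transcendental over $\FF_p(x)$, and then so is $\omega$. Recall that an elliptic curve $E$ over $\kib$ with $|j(E)|_\infty>1$ has Tate parameter $q_E=\omega(1/j(E))$.

\begin{corollary}\label{tate}
If $w\in\cP$ and $0<|w|_\infty<1$, then $J(w)$ is transcendental over $\cP$. If $E$ is an elliptic curve over $\cP$ with $|j(E)|_\infty>1$, then $q_E$ is transcendental over $\cP$.
\end{corollary}

\begin{proof}
Both $w$ and $1/j(E)$ are transcendental over $\FF_q$. Apply Theorem~\ref{values}(b) with $l=b=1$.
\end{proof}

Every known determination of algebraic relations inside $\cP$ can now be extended. As an example, let $\zeta_C$ be the Carlitz zeta function, and let $r!$ be the Carlitz-Goss factorial of $r\in\ZZ_p$.

\begin{corollary}
Let $q>2$, let $s$ and $\ell$ be positive integers, and let $E$ be an elliptic curve over $\kb$ with $|j(E)|_\infty>1$. Then the numbers
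$$q_E,\quad J(1/\tilde\pi),\quad\tilde\pi,\quad\zeta_C(1),\dots,\zeta_C(s),\quad\Bigl(\frac{c}{1-q^\ell}\Bigr)!\quad(1\le c\le q^\ell-2)$$
generate a field whose transcendence degree over $\kb$ is
$$s-\Bigl\lfloor\frac sp\Bigr\rfloor-\Bigl\lfloor\frac s{q-1}\Bigr\rfloor+\Bigl\lfloor\frac s{p(q-1)}\Bigr\rfloor+\ell+2.$$
\end{corollary}

\begin{proof}
All these numbers except the first two lie in $\cP$. By \cite[Thm.~4.2.2]{CPTY10}, their transcendence degree is the displayed number minus $2$. The elements $1/j(E)$ and $1/\tilde\pi$ are algebraically independent over $\FF_q$. The series $\omega(x_1)$ and $x_2J(x_2)$ are algebraically independent over $\FF_q(x_1,x_2)$, being transcendental series in separate variables. By Theorem~\ref{values}(b), $q_E$ and $J(1/\tilde\pi)$ are algebraically independent over $\cP$.
\end{proof}

\subsection{Application to $p$-adic powers}
For powers, algebraic independence of the arguments can be weakened to multiplicative independence. The first half of the proof is Kolchin's argument for exponential elements.

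\begin{theorem}\label{powers}
Let $w_1,\dots,w_l\in\cP$ be multiplicatively independent, with $|w_i-1|_\infty<1$. Let $\lambda_1,\dots,\lambda_b\in\ZZ_p$ be such that $1,\lambda_1,\dots,\lambda_b$ are linearly independent over $\QQ$. Then the $lb$ numbers $w_i^{\lambda_j}$ are algebraically independent over $\cP$.
\end{theorem}

\begin{proof}
Suppose not, and take a shortest relation $\eta_1+\dots+\eta_n=0$ in which the $\eta_\nu$ are nonzero $\cP$-multiples of distinct monomials in the $w_i^{\lambda_j}$. By continuity, $T(w_i^\lambda)/w_i^\lambda=(Tw_i/w_i)^\lambda$. So by Lemma~\ref{transport} each $T\eta_\nu/\eta_\nu$ has coefficients in $\cP$. Every coefficient of
$$\sum_{\nu\geq 2}\Bigl(\frac{T\eta_\nu}{\eta_\nu}-\frac{T\eta_1}{\eta_1}\Bigr)\eta_\nu=0$$
is a shorter relation, and so is trivial. Thus $\eta_2/\eta_1$ is fixed by $T$ and lies in $\overline{\FF}_q$. It follows that $w_0=\prod_{i\geq 1} w_i^{\mu_i}$ lies in $\cP$ for some $\mu_i\in\ZZ_p$ that are not all rational.

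Let $L=\FF_q(w_0,\dots,w_l)$, and let $u=(u_1,\dots,u_d)$ be a separating transcendence basis of $L$ over $\FF_q$. Let $\mathbf T:L\to L[[X_1,\dots,X_d]]$ be the Taylor map with $\mathbf Tu_i=u_i+X_i$. By the uniqueness in Hensel's lemma, the substitution $X=Tu-u$ turns $\mathbf T$ into $T$. Theorem~\ref{main} therefore gives
$$\mathbf Tw_0/w_0=\prod_{i\geq 1}(\mathbf Tw_i/w_i)^{\mu_i}.$$
Choose integers $m_i\equiv\mu_i\pmod{p^e}$, and put $y=w_0\prod w_i^{-m_i}$. Then $\mathbf Ty$ is a series in $X_1^{p^e},\dots,X_d^{p^e}$, which means that $y\in L^{p^e}$.

The quotient $\Delta$ of $L^\times$ by its roots of unity is a free abelian group, since it embeds in the divisor group of a normal projective model of $L$. Letting $e\to\infty$, we obtain $[w_0]=\sum\mu_i[w_i]$ in $\Delta\otimes\ZZ_p$. The classes $[w_1],\dots,[w_l]$ are linearly independent in $\Delta$, so all $\mu_i$ are rational. This is a contradiction.
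\end{proof}

\begin{remark}
The classical counterpart of Corollary~\ref{tate} would say that the nome $e^{2\pi i\tau}$ of an elliptic curve over $\overline{\QQ}$ is transcendental over the field of all periods. That of Theorem~\ref{powers} would say the same of numbers such as $2^{\sqrt2}$ and $\pi^{\sqrt2}$. These statements are open. Our proof depends on differentiating the periods themselves with respect to $\theta$, and this has no classical analogue.
\end{remark}

\begin{remark}
Theorem~\ref{open} is qualitative. It does not compute the groups $G_N$, and so it does not list the algebraic relations among the hyperderivatives of the periods of a given $t$-motive. By Corollary~\ref{disjoint}, however, these relations are the same over $\cD$ as over $\kb$.
\end{remark}

\end{document}
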